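\documentclass[leqno]{article}

\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\ge\geqslant
\let\le\leqslant
\let\eps\varepsilon

\newcommand\g{{\mathfrak g}}
\newcommand\ab{{\mathfrak a}}
\newcommand\m{{\mathfrak m}}
\newcommand\z{{\mathfrak z}}
\newcommand\gl{{\mathfrak{gl}}}
\newcommand\sla{{\mathfrak{sl}}}
\newcommand\spa{{\mathfrak{sp}}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\un{{\mathfrak u}}
\newcommand\F{{\mathbb F}}

\DeclareMathOperator\rk{rk}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}

\title{On maximal abelian subalgebras of classical Lie algebras}
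\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

The subject of this paper is the set of all maximal abelian subalgebras of a classical Lie algebra, maximality being understood with respect to inclusion. We find asymptotically how many of them there are over a finite field, and on how many parameters they depend over an algebraically closed one.

Abelian subalgebras of the largest dimension have been known since Schur \cite{Schur} and Malcev \cite{Malcev}; for positive characteristic see \cite{CFP,PS}. The description of all the maximal ones is an old problem, studied in \cite{ST} for matrix algebras and in \cite{PWZ,HWZ} for the symplectic and orthogonal algebras, and it is solved only in small ranks or for special classes. Its size matters also in topology: by a theorem of Quillen \cite{Quillen}, the conjugacy classes of maximal elementary abelian $p$-subgroups of a finite group index the components of its cohomology variety. The closest earlier results are those of Neretin \cite{Neretin}, Poonen \cite{Poonen} and Blackburn and McLean \cite{BM}, which extend the enumeration of $p$-groups by Higman \cite{Higman} and Sims \cite{Sims}. They show that commutative algebras of dimension $n$ depend on about $\frac2{27}n^3$ parameters. This accounts for those maximal abelian subalgebras of $\gl_n$ which have a cyclic vector. It gives no upper bound for the others, whose dimension can be as large as $n^2/4$. The only general upper bounds we know of come from counting subspaces or generating sets (see e.~g. \cite{AMCM}), and have order $n^4$.

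We prove that the maximal abelian subalgebras of a complex simple Lie algebra of rank $\ell$ form a variety of dimension $\frac2{27}\ell^3+O(\ell^{5/2})$ in types A, B and D, and of dimension $\frac16\ell^3+O(\ell^{5/2})$ in type C. This is deduced from a count over finite fields (Theorem \ref{main}). The number of maximal abelian subalgebras of $\gl_n$, $\spa_n$, $\so_n$ and $\un_n$ over $\F_q$ is $q^{\kappa n^3+O(n^{5/2})}$, uniformly in $q$, where $\kappa$ is $\frac2{27}$, $\frac1{48}$, $\frac1{108}$ and $\frac2{75}$ respectively. The same formula holds for the maximal abelian subgroups of the finite classical groups, and for the components of their cohomology varieties in the defining characteristic. Except for $\gl_n$ we assume that $q$ is odd, and we do not determine the second term of the exponent. The proof reduces the count, at the cost of a factor $q^{O(n^{5/2})}$, to a system of linear equations, whose solutions are then estimated type by type.

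\section{Preliminaries}\label{prelim}

Throughout, $q$ is a power of a prime $p$. All constants implied by $O(\ )$ are absolute; in particular they do not depend on $q$.

In the \emph{linear case}, $V=\F_q^n$, $\g=\gl(V)$ and $G=\mathrm{GL}(V)$.

In the other three cases $q$ is odd, and $V$ is an $n$-dimensional space over a field $K$ with an involution $a\mapsto\bar a$. It carries a nondegenerate form $\langle-,-\rangle$, linear in the first argument, with $\langle w,v\rangle=\eps\overline{\langle v,w\rangle}$. In the \emph{symplectic} and \emph{orthogonal} cases $K=\F_q$, the involution is trivial, and $\eps$ is $-1$ and $1$ respectively. In the \emph{unitary} case $K=\F_{q^2}$, $\bar a=a^q$ and $\eps=1$. Here $G$ is the group of all isometries, and $\g$ is the Lie algebra over $\F_q$ of those $K$-linear operators $x$ for which $\langle xv,w\rangle=-\langle v,xw\rangle$, or equivalently
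\begin{equation}\label{skew}
\langle xv,w\rangle=-\eps\overline{\langle xw,v\rangle}\qquad(v,w\in V).
\end{equation}
The Witt index of $V$ is at least $\lfloor n/2\rfloor-1$. We put
$$
K_0=\{a\in K:a=-\eps\bar a\},\qquad d=\dim_{\F_q}K,\qquad d_0=\dim_{\F_q}K_0.
$$
Thus $(d,d_0)$ is $(1,1)$, $(1,0)$ and $(2,1)$ in the symplectic, orthogonal and unitary cases.

The centralizer in $\g$ of a set $S$ is denoted by $Z(S)$. A subspace $\ab\subseteq\g$ is a maximal abelian subalgebra exactly when $Z(\ab)=\ab$. Operators act on vectors from the left and on covectors from the right. For subspaces $B\subseteq\End V$, $U\subseteq V$ and $W\subseteq V^*$ we write $BU$ and $WB$ for the spans of the corresponding products.

We need a version, valid over small fields, of the theorem of Flanders \cite{Flanders} on spaces of matrices of bounded rank. Statements of this kind are known (cf. \cite{HS}); the proof is short, so we include it.

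\begin{proposition}\label{flanders}
Let $T$ be a linear space of bilinear forms on $X\times Y$, all of rank at most $r$. Then there are subspaces $X'\subseteq X$ and $Y'\subseteq Y$ of codimension at most $2r$ such that every form in $T$ vanishes on $X'\times Y'$.
\end{proposition}

\begin{proof}
We use induction on $r$, and may assume that $r>0$ and that some $t_0\in T$ has rank $r$. The left and right kernels $X_1$, $Y_1$ of $t_0$ have codimension $r$. Suppose that $t\in T$ has rank $h$ on $X_1\times Y_1$. On suitable subspaces of dimension $r+h$, the forms $t_0$ and $t$ have matrices
$$
\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix},
$$
with $M_{22}$ invertible of size $h$. Let $S=M_{11}-M_{12}M_{22}^{-1}M_{21}$. Then
$$
2r\ge\rk t+\rk(t+t_0)\ge2h+\rk S+\rk(S+I)\ge2h+r.
$$
So all forms in $T$ have rank at most $r/2$ on $X_1\times Y_1$. By induction they vanish on a pair of subspaces of codimension at most $r$ in $X_1$ and $Y_1$.
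\end{proof}

The next two facts are used only in Section \ref{conseq}. The first combines the estimate of Lang and Weil \cite{LW} with constructibility of the fibre dimension.

\begin{proposition}\label{langweil}
If $X$ is a nonempty scheme of finite type over $\F_p$, then $\dim X=\limsup\log_q|X(\F_q)|$, where $q$ runs over the powers of $p$. If $X$ is of finite type over $\mathbb Z[\frac12]$, then $\dim X_{\mathbb Q}=\dim X_{\F_p}$ for all but finitely many $p$.\qed
\end{proposition}

\begin{proposition}[Quillen \cite{Quillen}]\label{quillen}
For a finite group $\Gamma$, the minimal prime ideals of the ring $\bigoplus_iH^{2i}(\Gamma,\F_p)$ correspond bijectively to the conjugacy classes of maximal elementary abelian $p$-subgroups of $\Gamma$.\qed
\end{proposition}

\section{Main reduction}\label{reduct}

In this section $V$ is any vector space of dimension $N$ over $\F_q$, and $\g$ is any Lie subalgebra of $\gl(V)$. We put $s=\lceil\sqrt N\rceil+1$, so that $s(s-1)>N$. The plan of recording a small number of elements completely, in order to control all the others, goes back to Sims \cite{Sims}; see also the account in \cite{BNV} of its refinement by Newman and Seeley.

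First, a maximal abelian subalgebra is determined by $O(N)$ of its elements, whatever its dimension.

\begin{proposition}\label{few}
Every maximal abelian subalgebra $\ab\subseteq\g$ is the centralizer of at most $8N$ of its elements.
\end{proposition}

\begin{proof}
Suppose that $x_1,\dots,x_{j-1}\in\ab$ have been chosen and that their centralizer is larger than $\ab$. Take $y_j\notin\ab$ in this centralizer, and then $x_j\in\ab$ with $[y_j,x_j]\ne0$. The centralizers decrease strictly, so the process ends with $Z(x_1,\dots,x_k)=\ab$.

For $v\in V$ and $\lambda\in V^*$ consider the $k\times k$ matrix with entries
$$
\lambda([y_j,x_i]v)=(\lambda y_j)(x_iv)-(\lambda x_i)(y_jv).
$$
It has rank at most $2N$, and it is triangular since $[y_j,x_i]=0$ for $i<j$. For uniformly random $v$ and $\lambda$, each diagonal entry is nonzero with probability at least $(1-1/q)^2\ge1/4$. Hence for some $v$ and $\lambda$ the rank is at least $k/4$, and $k\le8N$.
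\end{proof}

The following lemma does not involve commutativity.

\begin{lemma}\label{sample}
Let $\ab$ be a subspace of $\End V$. There are subspaces $B_1\subseteq\ab$, $U_1\subseteq V$ of dimension at most $s$, and subspaces $\ab_1\subseteq\ab$, $U'\subseteq V$ of codimension at most $4s$, such that $\ab_1U'\subseteq B_1U_1$.
\end{lemma}

\begin{proof}
For $\lambda\in V^*$ let $t_\lambda$ be the bilinear form $(x,v)\mapsto\lambda(xv)$ on $\ab\times V$. Its rank is $\dim\lambda\ab$. Choose $y_1,\dots,y_s\in\ab$ and $v_1,\dots,v_s\in V$ independently and uniformly at random, and let $B_1$ and $U_1$ be their spans.

Fix $\lambda$ with $\rk t_\lambda\ge2s$, and let $h_i$ be the dimension of the span of $\lambda y_1,\dots,\lambda y_i$. The covector $\lambda y_i$ is uniformly distributed in $\lambda\ab$. So, given $y_1,\dots,y_{i-1}$, we have $h_i=h_{i-1}$ with probability at most $q^{-s}$, and $h_i=h_{i-1}+1$ otherwise. It follows that
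$$
\mathbb E\,q^{-sh_i}\le2q^{-s}\,\mathbb E\,q^{-sh_{i-1}}.
$$
Given all the $y_i$, the probability that $\lambda$ vanishes on $B_1U_1$ is $q^{-sh_s}$. The unconditional probability is therefore at most
$$
(2q^{-s})^s\le q^{-s(s-1)}<q^{-N}.
$$

As there are $q^N$ covectors, we can choose $B_1$ and $U_1$ so that $\rk t_\lambda<2s$ for every $\lambda$ vanishing on $B_1U_1$. These forms $t_\lambda$ make up a linear space. By Proposition \ref{flanders} they all vanish on some $\ab_1\times U'$ with factors of codimension at most $4s$. This means that $\ab_1U'\subseteq B_1U_1$.
\end{proof}

\begin{definition}\label{framedef}
A \emph{frame} consists of subspaces $B\subseteq\g$, $U,U'\subseteq V$ and $W,W'\subseteq V^*$ with
$$
\dim B\le10s,\qquad\dim U,\ \dim W\le20s,\qquad U+U'=V,\qquad W+W'=V^*.
$$
To a frame we attach the spaces
\begin{align*}
\m&=\{x\in\g:[x,B]=0,\ xU'\subseteq BU,\ W'x\subseteq WB\},&F&=BU\cap(WB)^\perp,\\
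\z&=\{z\in\m:zU=0,\ Wz=0\},&F^+&=BU+(WB)^\perp,
\end{align*}
where $(WB)^\perp\subseteq V$ is the annihilator of $WB$. The frame is \emph{adapted} to an abelian subalgebra $\ab$ if $\ab=B+(\ab\cap\m)$.
\end{definition}

Listing spanning sets shows that there are at most $q^{10sN^2+4N^2}=q^{O(N^{5/2})}$ frames.

\begin{proposition}\label{exists}
Every abelian subalgebra $\ab\subseteq\g$ has an adapted frame with $\dim U,\dim W\le5s$. The frame stays adapted if $U$ and $W$ are replaced by larger subspaces of dimension at most $20s$.
\end{proposition}

\begin{proof}
Take $B_1,U_1,\ab_1,U'$ from Lemma \ref{sample}. The same lemma for the action on $V^*$ gives $B_2,W_1,\ab_2,W'$ with $W'\ab_2\subseteq W_1B_2$. Let $B$ be the sum of $B_1$, $B_2$ and a complement of $\ab_1\cap\ab_2$ in $\ab$. Let $U$ be the sum of $U_1$ and a complement of $U'$, and let $W$ be the sum of $W_1$ and a complement of $W'$. The bounds on dimensions hold, and $\ab_1\cap\ab_2\subseteq\m$ because $\ab$ is abelian. Enlarging $U$ and $W$ can only enlarge $\m$.
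\end{proof}

\begin{lemma}\label{props}
For any frame the following hold.
\begin{itemize}
\item[\rm(a)] The codimension of $\z$ in $\m$ is at most $40sN$.
\item[\rm(b)] Every $z\in\z$ satisfies $zV\subseteq F$ and $zF^+=0$. In particular $zz'=0$ for all $z,z'\in\z$.
\item[\rm(c)] If $x\in\m$ and $z\in\z$ satisfy $zxU=0$ and $Wxz=0$, then $zx=xz=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is a count of the equations defining $\z$.

Let $z\in\z$. Since $z$ commutes with $B$, we have $zBU=BzU=0$ and $WBz=WzB=0$. Thus $z$ kills $BU$ and has image in $(WB)^\perp$. Also $zV=zU'\subseteq BU$ and $V^*z=W'z\subseteq WB$, so $z$ has image in $BU$ and kills $(WB)^\perp$. This proves (b), as $F\subseteq F^+$.

For (c), observe that $zxU'\subseteq zBU=0$ and $W'xz\subseteq WBz=0$, while $U+U'=V$ and $W+W'=V^*$.
\end{proof}

We can now write down the linear system. Put $k=8N$. For a frame and a tuple $x=(x_1,\dots,x_k)\in\m^k$, let $\Sigma$ be the space of all tuples $(z_1,\dots,z_k)\in\z^k$ such that
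\begin{equation}\label{system}
z_ix_ju=z_jx_iu,\qquad wx_jz_i=wx_iz_j\qquad(u\in U,\ w\in W,\ 1\le i,j\le k).
\end{equation}
Let $\Sigma_0\subseteq\Sigma$ be the subspace defined by $z_ix_jU=0$ and $Wx_jz_i=0$ for all $i,j$.

\begin{proposition}\label{reduction}
Let $\mathcal F$ be a set of frames containing an adapted frame for each maximal abelian subalgebra of $\g$. Suppose that $\dim\Sigma/\Sigma_0\le\Delta$ for every frame in $\mathcal F$ and every $x\in\m^k$. Then $\g$ has at most $q^{\Delta+O(N^{5/2})}$ maximal abelian subalgebras.
\end{proposition}

\begin{proof}
For each maximal abelian subalgebra $\ab$ choose an adapted frame in $\mathcal F$. By Proposition \ref{few}, $\ab$ is the centralizer of $k$ of its elements, repetitions being allowed. Subtracting elements of $B$ from them, we get $x_1,\dots,x_k\in\ab\cap\m$ with
$$
\ab=Z(B,x_1,\dots,x_k).
$$
Fix these choices, and call the frame together with the classes of the $x_i$ in $\m/\z$ the \emph{label} of $\ab$. By Lemma \ref{props}(a) each frame occurs in at most $q^{40sNk}$ labels, so there are $q^{O(N^{5/2})}$ labels in all.

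Consider one subalgebra with a given label, with its tuple $x$ and the spaces $\Sigma$, $\Sigma_0$ defined by $x$. Any subalgebra $\ab'$ with this label has a tuple of the form $(x_i+z'_i)$ with $z_i'\in\z$. Both tuples are commuting, and products of elements of $\z$ vanish, so
$$
[z'_i,x_j]=[z'_j,x_i].
$$
We apply this identity to $u\in U$ and to $w\in W$. Since $\z U=0$ and $W\z=0$, the result is \eqref{system}. Thus $(z'_i)\in\Sigma$.

Let $\ab''$ be another subalgebra with this label, with tuple $(x_i+z''_i)$, and suppose that $(z''_i-z'_i)\in\Sigma_0$. Each $z_i''-z_i'$ commutes with $B$, with every $z_j'$ by Lemma \ref{props}(b), and with every $x_j$ by Lemma \ref{props}(c). So it lies in $\ab'$. Then $\ab'$ contains $B$ and all the $x_i+z_i''$. Being abelian, $\ab'$ is contained in their centralizer $\ab''$, and $\ab'=\ab''$ by maximality.

Hence at most $|\Sigma/\Sigma_0|\le q^\Delta$ subalgebras share a label.
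\end{proof}

\section{Counting the subalgebras}\label{count}

We return to the algebras $\g$ of Section \ref{prelim}, and define $\kappa$ to be
$$
\frac2{27},\qquad\frac1{48},\qquad\frac1{108},\qquad\frac2{75}
$$
in the linear, symplectic, orthogonal and unitary cases respectively.

We begin with the examples. In the linear case they are the usual algebras with radical of cube zero, as in \cite{Neretin,Poonen}. In the symplectic case they are the operators of multiplication in the Gorenstein algebra of a cubic form (cf. \cite{Iarrobino}).

\begin{proposition}\label{lower}
There is a family of at least $q^{\kappa n^3-O(n^2)}$ subsets of $\g$ with the following properties. Each subset consists of commuting elements $x$ with $x^p=0$, and no two different subsets commute elementwise.
\end{proposition}

\begin{proof}
We may assume that $n$ is large.

In the linear case let $b=\lfloor2n/3\rfloor$, take independent vectors $v,e_1,\dots,e_b$, and let $Y$ be a complement of their span. For a symmetric array $\gamma_{ij}\in Y$ with $\gamma_{ii}=0$, define $x_1,\dots,x_b$ by
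$$
x_iv=e_i,\qquad x_ie_j=\gamma_{ij},\qquad x_iY=0.
$$
These operators commute and have square zero. If the $x_j'$ come from another array $\gamma'$, then $[x_i,x_j']v=\gamma_{ij}-\gamma'_{ij}$. The arrays form a space of dimension $\binom b2(n-b-1)=\frac2{27}n^3-O(n^2)$.

In the other cases put $m=\lfloor n/2\rfloor-2$ and write $V$ as an orthogonal sum
$$
V=(Kv\oplus Kv')\perp(X\oplus X')\perp V_0.
$$
Here $v,v'$ are isotropic with $\langle v,v'\rangle=1$, and $X,X'$ are totally isotropic of dimension $m$, in duality. Let $e_1,\dots,e_m$ be a basis of $X$ and let $b\le m$. We choose scalars $\gamma_{ijl}$, for $i\le b$ and $j,l\le m$, as follows.
\begin{itemize}
\item For $j,l\le b$ they lie in $K_0$, are symmetric in all three indices, and $\gamma_{iii}=0$.
\item For $j\le b<l$ they lie in $K$ and are symmetric in $i,j$, and we put $\gamma_{ilj}=-\eps\bar\gamma_{ijl}$.
\item For $j,l>b$ they are zero.
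\end{itemize}
Let $z_i$ map $X$ to $X'$ with $\langle z_ie_j,e_l\rangle=\gamma_{ijl}$, and vanish on $v$, $v'$, $X'$ and $V_0$. Put
$$
x_iw=z_iw+\langle w,v'\rangle e_i-\eps\langle w,e_i\rangle v'\qquad(w\in V,\ i\le b).
$$
These operators satisfy \eqref{skew}. The product $x_ix_j$ vanishes on $v'$, $X'$ and $V_0$, and
$$
x_ix_jv=z_ie_j,\qquad x_ix_je_l=\bar\gamma_{jil}\,v'.
$$
Both expressions are symmetric in $i,j$, so the $x_i$ commute. Also $x_i^3=0$ because $\gamma_{iii}=0$, and $p\ge3$. If the $x_j'$ come from another array $\gamma'$, then $\langle[x_i,x_j']v,e_l\rangle=\gamma_{ijl}-\gamma'_{ijl}$ for $i,j\le b$ and all $l$, and these entries determine the array.

The arrays form a space over $\F_q$ of dimension
$$
\frac{d_0}6\,b^3+\frac d2\,b^2(m-b)+O(n^2).
$$
In the symplectic, orthogonal and unitary cases take $b=m$, $\lfloor2m/3\rfloor$ and $\lfloor4m/5\rfloor$. Up to $O(n^2)$ the dimension is then $\frac16m^3$, $\frac2{27}m^3$ and $\frac{16}{75}m^3$, which is $\kappa n^3+O(n^2)$ each time.
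\end{proof}

Our main result says that these families have the right size.

\begin{theorem}\label{main}
Let $\g$ be $\gl_n$ over any finite field $\F_q$, or one of $\spa_n$, $\so_n$, $\un_n$ with $q$ odd. Then the number of maximal abelian subalgebras of $\g$ is
$$
q^{\kappa n^3+O(n^{5/2})}.
$$
The number of their conjugacy classes under $G$ has the same form.
\end{theorem}

\begin{proof}
The second assertion follows from the first, as $|G|\le q^{2n^2}$. Each subset in Proposition \ref{lower} lies in a maximal abelian subalgebra, and no two lie in the same one. This gives the lower bound.

For the upper bound we apply Proposition \ref{reduction}, regarding $V$ as a space over $\F_q$, of dimension $N\le2n$. It is enough to show that $\dim\Sigma/\Sigma_0\le\kappa n^3+O(n^2)$ for a suitable set of frames. The following estimate, in the manner of Cartan's bound for a prolongation, is used in all four cases.

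\begin{lemma}\label{prolong}
Let $p_{jt}$ $(1\le j\le k,\ 1\le t\le r)$ be vectors in a space over some field. Let $E_t$ be the span of the $p_{ja}$ with $a\le t$, and let $b_t=\dim E_t/E_{t-1}$. For a vector space $Y$, the tuples of linear maps $z_1,\dots,z_k:E_r\to Y$ satisfying $z_ip_{jt}=z_jp_{it}$ for all $i,j,t$ form a space of dimension at most
$$
\dim Y\sum_t\binom{b_t+1}2\le\dim Y\binom{\dim E_r+1}2.
$$
\end{lemma}

\begin{proof}
Consider the tuples which vanish on $E_{t-1}$. Choose a set $J_t$ of $b_t$ indices such that the $p_{jt}$ with $j\in J_t$ give a basis of $E_t/E_{t-1}$. Each column of the symmetric matrix $(z_ip_{jt})_{i,j}$ is a combination of the columns indexed by $J_t$, with coefficients independent of the tuple. By symmetry the same holds for rows. So the whole matrix vanishes once its entries with $i,j\in J_t$ do. Thus at most $\binom{b_t+1}2\dim Y$ linear conditions make the tuple vanish on $E_t$. It remains to sum over $t$.
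\end{proof}

\emph{The linear case.} Let $\mathcal F$ be the set of all frames. Put $E=V/F^+$, so that $\dim E+\dim F\le n$. By Lemma \ref{props}(b), the elements of $\z$ are maps $E\to F$. Let $P\subseteq E$ be the image of $\sum_jx_jU$, let $Q\subseteq F^*$ be the image of $\sum_jWx_j$, and put $b=\dim P$, $b'=\dim Q$. Transposition interchanges the two halves of \eqref{system}, so we may assume that $b\ge b'$.

Apply Lemma \ref{prolong} to the vectors $x_ju_t$, where the $u_t$ form a basis of $U$. It shows that the tuples vanishing on $P$ have codimension at most $\binom{b+1}2\dim F$ in $\Sigma$. For such tuples the transposed maps take $F^*$ to $(E/P)^*$. By the lemma and the second half of \eqref{system}, at most $\binom{b'+1}2(\dim E-b)$ further conditions make the transposed maps vanish on $Q$, and then the tuple is in $\Sigma_0$. Hence
$$
\dim\Sigma/\Sigma_0\le\binom{b+1}2(n-b)\le\frac2{27}n^3+O(n^2).
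$$

\emph{The cases with a form.} We identify $V$ with its dual over $\F_q$ by means of the form $\operatorname{Tr}_{K/\F_q}\langle-,-\rangle$. Let $\mathcal F$ consist of the frames in which $U$ is a $K$-subspace and $W=U$. Every abelian subalgebra has an adapted frame in $\mathcal F$: in Proposition \ref{exists}, replace both $U$ and $W$ by the $K$-span of $U+W$, whose dimension over $\F_q$ is at most $20s$.

For such a frame, $BU$ is a $K$-subspace and $(WB)^\perp$ is its orthogonal complement. So $F$ is totally isotropic and $F^+=F^\perp$. The space $E=V/F^\perp$ is in duality with $F$, and $m=\dim_KE$ is at most $n/2$. By Lemma \ref{props}(b), $\langle zv,w\rangle$ is a well-defined form on $E$ for each $z\in\z$. The operators $z_ix_j$ and $x_jz_i$ are adjoint to each other, so $\Sigma_0$ is defined by the conditions $z_ix_jU=0$ alone.

Let $u_1,\dots,u_r$ be a $K$-basis of $U$, and let $p_{jt}\in E$ be the class of $x_ju_t$. Define $E_t$, $b_t$ and $J_t$ over $K$ as in Lemma \ref{prolong} and its proof, and put $b=\sum_tb_t$. We count the linear conditions over $\F_q$ needed to pass from $\Sigma$ to $\Sigma_0$.

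We first make the forms $\langle z_i-,-\rangle$ vanish on $E_t\times E_{t'}$, taking the pairs $t\le t'$ in lexicographic order. When we come to $(t,t')$, they already vanish on $E_{t-1}\times E_r$ and on $E_t\times E_{t'-1}$; for $t'=t$ the latter follows from the former by \eqref{skew}. What is left is to make the numbers
$$
\Phi_{ijl}=\langle z_ip_{jt},p_{lt'}\rangle=-\eps\overline{\langle z_ip_{lt'},p_{jt}\rangle}
$$
vanish. By \eqref{system}, the first expression is symmetric in $i,j$ and the second in $i,l$. So $\Phi$ is symmetric in all three indices.

As in the proof of Lemma \ref{prolong}, $\Phi$ vanishes once its entries with $i,j,l\in J_t$ do. Starting from the index $l$ instead of $j$, the same is true with $J_{t'}$ in place of $J_t$. Moreover for $t=t'$ we have $\Phi_{ijl}=-\eps\bar\Phi_{ilj}=-\eps\bar\Phi_{ijl}$, so the entries lie in $K_0$. Writing $b_{tt'}=\min(b_t,b_{t'})$, we see that the pair $(t,t')$ requires at most $d\binom{b_{tt'}+2}3$ conditions if $t<t'$, and at most $d_0\binom{b_t+2}3$ conditions if $t=t'$.

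After this, each $z_i$ maps $E_r$ into the annihilator of $E_r$ in $F$, which has dimension $m-b$ over $K$. Lemma \ref{prolong} bounds the remaining conditions, and we obtain
\begin{equation}\label{total}
\dim\Sigma/\Sigma_0\le d_0\sum_t\binom{b_t+2}3+d\sum_{t<t'}\binom{b_{tt'}+2}3+d\,(m-b)\sum_t\binom{b_t+1}2.
\end{equation}

\emph{The symplectic and unitary cases.} Here $d_0=1$ and $d\le2$. We have
$$
2\binom{b_{tt'}+2}3\le\binom{b_t+1}2b_{t'}+b_t\binom{b_{t'}+1}2.
$$
Comparing with the decomposition of the symmetric cube of a direct sum, we find that the first two terms of \eqref{total} add up to at most $\binom{b+2}3$. Therefore
$$
\dim\Sigma/\Sigma_0\le\frac16b^3+\frac d2\,b^2(m-b)+O(n^2).
$$
On the interval $0\le b\le m$, the cubic on the right has maximum $\frac16m^3$ at $b=m$ if $d=1$, and maximum $\frac{16}{75}m^3$ at $b=\frac45m$ if $d=2$. As $m\le n/2$, these are at most $\frac1{48}n^3$ and $\frac2{75}n^3$.

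\emph{The orthogonal case.} Here $d_0=0$ and $d=1$. The right side of \eqref{total} is symmetric in the $b_t$, so we may arrange them in decreasing order. Up to $O(n^2)$ it is then equal to
$$
R=\frac16\sum_{t\ge2}(t-1)b_t^3+\frac{m-b}2\sum_tb_t^2.
$$
Put $\beta=b_1$ and $\rho=b-b_1$. For $t\ge2$ we have $(t-1)b_t\le\rho$ and $b_t\le\beta$. So the first sum is at most $\beta\rho^2$, and the second is at most $\beta(\beta+\rho)$. With $\delta=m-2\beta$ this gives
$$
R\le\beta\left(\frac{\beta(m-\beta)}2+\frac{\rho\delta}2-\frac{\rho^2}3\right).
$$
If $\delta\le0$, then $R\le\frac12\beta^2(m-\beta)\le\frac2{27}m^3$. If $\delta>0$, we use $\beta(m-\beta)=\frac14(m^2-\delta^2)$ and $\frac12\rho\delta-\frac13\rho^2\le\frac3{16}\delta^2$, and get
$$
R\le\frac{\beta m^2}8+\frac{\beta\delta^2}{16}\le\frac{(2\beta+\delta)m^2}{16}=\frac{m^3}{16}\le\frac2{27}m^3.
$$
In both cases $R\le\frac1{108}n^3$.

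Thus $\dim\Sigma/\Sigma_0\le\kappa n^3+O(n^2)$ in all four cases, and Proposition \ref{reduction} finishes the proof.
\end{proof}

\begin{remark}
Maximality cannot be dropped. The subspaces of Schur's subalgebra, whose dimension is about $n^2/4$, already give $q^{n^4/64+O(n^3)}$ abelian subalgebras of $\gl_n$. Note also that the maximal abelian subalgebras of $\gl_n$ are the same as the maximal commutative subalgebras of the associative matrix algebra, so the theorem counts the latter too.
\end{remark}

\section{Consequences}\label{conseq}

Let $\g$ now be $\gl_n$, $\spa_n$ or $\so_n$ over an algebraically closed field, of characteristic different from $2$ in the last two cases. For a subspace $\ab\subseteq\g$, being abelian is a closed condition. An abelian $\ab$ is maximal exactly when the map $\g/\ab\to\Hom(\ab,\g)$ given by the bracket is injective, and this is an open condition. So the maximal abelian subalgebras form a locally closed subvariety $\mathcal M(\g)$ of the disjoint union of the Grassmannians of $\g$.

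\begin{corollary}\label{dimension}
We have $\dim\mathcal M(\g)=\kappa n^3+O(n^{5/2})$. In particular, for a complex simple Lie algebra of rank $\ell$, the variety of maximal abelian subalgebras has dimension
$$
\tfrac2{27}\ell^3+O(\ell^{5/2})\quad\text{in types $\mathrm A$, $\mathrm B$, $\mathrm D$,}\qquad\qquad\tfrac16\ell^3+O(\ell^{5/2})\quad\text{in type $\mathrm C$.}
$$
\end{corollary}

\begin{proof}
For the split form of $\g$, the two conditions above define a scheme of finite type over $\mathbb Z[\frac12]$, and over $\mathbb Z$ for $\gl_n$. Its points over $\F_q$ are the maximal abelian subalgebras of the split algebra over $\F_q$. The error term in Theorem \ref{main} does not depend on $q$, so Proposition \ref{langweil} gives the formula, first in positive characteristic and then in characteristic zero. Over $\mathbb C$, adding the scalar matrices identifies $\mathcal M(\sla_n)$ with $\mathcal M(\gl_n)$. Finally $n=\ell+1$ in type A, and $n$ is $2\ell$ or $2\ell+1$ in the other types.
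\end{proof}

We pass to the finite groups $G$ of Section \ref{prelim}. For a nilpotent $x\in\g$ put $c(x)=1+x$ in the linear case, and $c(x)=(1+x)(1-x)^{-1}$ in the other cases. This is a bijection from the nilpotent elements of $\g$ onto the unipotent elements of $G$. Each of $x$ and $c(x)$ is a polynomial in the other, so they commute with the same operators. Moreover $c(x)^p=1$ if and only if $x^p=0$.

\begin{corollary}\label{groups}
Let $G$ be $\mathrm{GL}_n(q)$, or a symplectic, orthogonal or unitary group of degree $n$ with $q$ odd. Each of the following numbers is $q^{\kappa n^3+O(n^{5/2})}$:
\begin{itemize}
\item the number of maximal abelian subgroups of $G$, and of their conjugacy classes;
\item the number of maximal elementary abelian $p$-subgroups of $G$, and of their conjugacy classes;
\item the number of irreducible components of the spectrum of $\bigoplus_iH^{2i}(G,\F_p)$.
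\end{itemize}
\end{corollary}

\begin{proof}
By Proposition \ref{quillen} and the bound $|G|\le q^{2n^2}$, it suffices to count the subgroups of the two kinds.

The image under $c$ of each subset from Proposition \ref{lower} generates an elementary abelian $p$-subgroup, and no abelian subgroup contains two of these images. This gives both lower bounds.

Let $H$ be a maximal elementary abelian $p$-subgroup, and choose a maximal abelian subalgebra $\ab$ containing $c^{-1}(H)$. The elements $c(x)$ with $x\in\ab$ and $x^p=0$ generate an elementary abelian $p$-subgroup containing $H$, hence equal to $H$. So $\ab$ determines $H$, and Theorem \ref{main} gives the upper bound.

Let $H$ be a maximal abelian subgroup, and write it as the product $H_p\times H_{p'}$ of its $p$-part and its $p'$-part. Choose a maximal abelian subalgebra $\ab$ containing $c^{-1}(H_p)$. Let $D$ be the $\F_q$-span of $H_{p'}$, a commutative semisimple subalgebra of $\End_{\F_q}V$. Consider the elements of $G\cap D$, together with the $c(x)$ for all nilpotent $x\in\ab$ commuting with $D$. They generate an abelian subgroup containing $H$, hence equal to $H$. So the pair $(\ab,D)$ determines $H$.

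It remains to count the algebras $D$. Let $N=\dim_{\F_q}V$. Up to conjugacy in $\mathrm{GL}_N(q)$, such an algebra is given by the list of the degrees of its field factors and the list of their multiplicities in $V$. Each list consists of positive integers with sum at most $N$. So there are at most $4^Nq^{N^2}$ algebras $D$, and this factor is absorbed by the error term.
\end{proof}

\section{Table}

The table collects the constants. Its last column gives the proportion $b/n$ for which the families of Proposition \ref{lower} attain them.

\begin{center}
\def\arraystretch{1.6}
\begin{tabular}{l|l|l|c|c}
$\g$&$G$&$q$&$\kappa$&$b/n$\\
\hline
$\gl_n$&general linear&any&$2/27$&$2/3$\\
$\spa_n$&symplectic&odd&$1/48$&$1/2$\\
$\so_n$&orthogonal&odd&$1/108$&$1/3$\\
$\un_n$&unitary&odd&$2/75$&$2/5$
\end{tabular}
\end{center}

\end{document}
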